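# Wave Length Selection in the Branching Instability of Anode-Directed Streamer Fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar negative ionization fronts are unstable to transversal perturbations, but without electron diffusion no wave length is selected. We solve the linear selection problem for weak diffusion in the minimal streamer model, with proofs. The unstable band ends at a universal multiple of the inverse diffusion length, as had been conjectured from numerical data. Inside the band, diffusion damps a mode linearly in its wave number rather than quadratically. We derive the short wave dispersion relation with exact coefficients. The selected wave length is an explicit multiple of the geometric mean of the diffusion length and the screening length.

---

A streamer is an ionized channel that grows into a gas by enhancing the electric field at its own tip. Arrayás, Ebert and Hundsdorfer [1] found numerically that anode-directed streamers branch in a deterministic fluid model, and they attributed this to a Laplacian instability. For planar fronts with electron diffusion constant $D=0$, the growth rate $s(k)$ saturates at large wave number $k$ [1,2]. The question raised in [1], which wave length sets the width of the new fingers, therefore remained open. Arrayás, Fontelos and Trueba [3] included diffusion through a formal boundary layer argument. They obtained a damping $-Dk^2$ and a fastest mode $k_{\max}\propto D^{-1/3}$, a result disputed in [4]. Derks, Ebert and Meulenbroek [5] formulated the eigenvalue problem for $D>0$, derived its asymptotes for small and large $k$, and solved it numerically in between. They conjectured that the largest unstable wave number is proportional to the inverse diffusion length. Their empirical fit formula suggests $k_{\max}\propto D^{-1/4}$.

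In this paper we prove both of these scaling laws for weak diffusion. We also determine the prefactor of $k_{\max}$, the maximal growth rate, and the limit of the dispersion curve on the diffusive scale. The main tool is a positivity structure that appears when the perturbed densities are integrated along the direction of propagation.

We consider the *minimal streamer model* of [1]. It contains (*i*) impact ionization at a rate $f(|\mathbf E|)=|\mathbf E|\,\alpha(|\mathbf E|)$, (*ii*) drift and diffusion of the electron density $\sigma$, while the ion density $\rho$ is immobile, and (*iii*) the electrostatic field of the space charge:

$$\partial_t\sigma-\nabla\cdot(\sigma\mathbf E+D\nabla\sigma)=\partial_t\rho=\sigma f(|\mathbf E|),\qquad \nabla\cdot\mathbf E=\rho-\sigma,\qquad \mathbf E=-\nabla\Phi. \tag{1}$$

The field far ahead of the front is $-U\mathbf e_z$. We assume that $\alpha\in C^2[0,U]$ is nondecreasing and vanishes only at zero field, as does the Townsend form $e^{-1/|\mathbf E|}$. The relevant scales are

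$$F=f(U),\qquad \ell_\alpha=\frac1{\alpha(U)},\qquad \ell_D=\sqrt{\frac DF},\qquad \epsilon=\frac{\ell_D}{\ell_\alpha},\qquad \nu=\frac{U\alpha'(U)}{\alpha(U)}. \tag{2}$$

The selected, pulled front moves with velocity $U+2\sqrt{DF}$ [6].

From now on we measure time in units of $1/F$, length in $\ell_D$, densities in $F$ and fields in $F\ell_D$. The velocity becomes $V=2+1/\epsilon$, and a prime denotes the derivative with respect to $\xi=z-Vt$. We write the field strength relative to $U$ as $y=1-\epsilon u$. We set $a(y)=\alpha(Uy)/\alpha(U)$ and $\gamma(y)=ya(y)$, and a dot denotes $d/dy$. A front is a solution of

$$\sigma'=V\rho-(2+u)\sigma,\qquad V\rho'=-\gamma\sigma,\qquad u'=-c,\qquad c:=\sigma-\rho, \tag{3}$$

with $\sigma,y>0$ that connects $(\sigma,\rho,y)=(\sigma^-,\sigma^-,0)$ to $(0,0,1)$. We fix the origin by $u(0)=1$.

For a transversal mode with wave number $k>0$ and growth rate $s$ in the original units, put

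$$\kappa=k\ell_D,\qquad \delta=\frac\epsilon\kappa=\frac1{k\ell_\alpha},\qquad \lambda=\frac sF,\qquad \mu=\lambda+\kappa^2.$$

The perturbations $n,r,\phi$ of $\sigma,\rho,\Phi$ obey

$$\begin{aligned}
\mu n&=n''+\big((2+u)n\big)'+\gamma n-\sigma(n-r)-\sigma'\phi'+\epsilon\dot\gamma\sigma\phi',\\
\lambda r&=Vr'+\gamma n+\epsilon\dot\gamma\sigma\phi',\qquad\qquad \phi''-\kappa^2\phi=n-r .
\end{aligned}\tag{4}$$

We call $\lambda$ with $\operatorname{Re}\lambda>0$ an eigenvalue if (4) has a nonzero solution that decays at both ends and has $n,r=O(\sigma)$ as $\xi\to+\infty$. As in [5], this condition discards the slowly decaying electron tail. The dispersion relation $s(k)$ is $F$ times the supremum of the real eigenvalues, and zero if there are none. We denote by $k_0$ the supremum of all $k$ for which there is any eigenvalue, real or complex.

**Theorem.** *Fix $U$ and $\alpha$, and let $D\to0$.*

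*(a) There are a number $\kappa_0\in(0,1/\sqrt2)$ and a continuous, strictly decreasing function $\lambda_*(\kappa)<\frac12-\kappa^2$ on $(0,\kappa_0]$ with $\lambda_*(\kappa_0)=0$, both independent of $U$ and $\alpha$, such that*

$$k_0\ell_D\to\kappa_0,\qquad s(\kappa/\ell_D)/F\to\lambda_*(\kappa)\quad\text{for }0<\kappa<\kappa_0 .$$

*The supremum of the real parts of all eigenvalues has the same limit $\lambda_*(\kappa)$.*

*(b) If $\kappa$ and $\delta$ are sufficiently small, there is exactly one eigenvalue with $\operatorname{Re}\lambda\ge\frac14$. It is real, and as $\kappa,\delta\to0$ in any ratio,*

$$\frac{s(k)}F=\frac12-\pi k\ell_D-\frac{A}{k\ell_\alpha}+o(\kappa+\delta), \tag{5}$$

$$A=\frac23-\frac\pi8+\Big(\frac14-\frac\pi{16}\Big)\nu . \tag{6}$$

*(c) Let $s_{\max}$ be the supremum of $s(k)$ over all $k>0$, and let $k_{\max}$ be any wave number that attains it up to $o(\sqrt\epsilon)F$. Then*

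$$k_{\max}=\sqrt{\frac{A}{\pi\ell_\alpha\ell_D}}\;\big(1+o(1)\big),\qquad \frac{s_{\max}}F=\frac12-2\sqrt{\pi A\epsilon}+o(\sqrt\epsilon). \tag{7}$$

*There is a constant $K$ such that no complex eigenvalue with $k\ell_\alpha\ge K$ has a larger real part than $s_{\max}/F$.*

For the Townsend form, $\nu=1/U$. Statements (a) and (b), and statement (c) restricted to $k\ell_\alpha\ge K$, then hold as $\epsilon\to0$ uniformly in $U\ge U_0>0$. The reason is that their proofs use only a lower bound on $\int_0^1a\,dy$ and upper bounds on $\dot\gamma$ and on the Taylor remainder of $a$ at $y=1$. This includes strong fields at fixed $D$, the regime of [3]. The values $k_0\ell_D=1/\sqrt2$ and $k_{\max}\propto D^{-1/3}$ proposed there are therefore incorrect.

The damping linear in $k$ has a simple origin. Behind the diffusive layer, the electron density approaches its plateau only algebraically, $1-\sigma\approx2/|\xi|$. A mode probes the front to a depth $1/\kappa$, where this deficit is of order $\kappa$.

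The proof starts with estimates on the front and a fixed point form of (4). It then treats in turn $\ell_\alpha^{-1}\ll k\ll\ell_D^{-1}$, $k\gtrsim\ell_D^{-1}$, and $k\lesssim\ell_\alpha^{-1}$. Throughout, $C$ and $c_0$ are positive constants independent of small $\epsilon$, $\langle\xi\rangle=1+|\xi|$, and $\xi_-=\max(-\xi,0)$.

As a first step we need *uniform control of the front*. With $w=\sigma'/\sigma$, Eq. (3) gives

$$c'+Vc=\Big(\frac y\epsilon+\frac\gamma V\Big)\sigma,\qquad w'=-w^2-(2+u)w+c-\gamma . \tag{8}$$

For each $\sigma^->0$, one orbit leaves the rest point $(\sigma^-,\sigma^-,0)$ with $y,c>0$, and it has $w(-\infty)=0$. While $u>0$, $w$ cannot reach $-1$, because there $w'=1-\gamma+u+c>0$. Hence $\sigma>0$, $c>0$ and $V\rho>(1+u)\sigma$. The orbit thus either crosses $u=0$ transversally or converges to $(0,0,y_+)$ with $0<y_+\le1$. In the second case, $\gamma\sigma=\epsilon a(Vc+\sigma')$ and $y'=\epsilon c$ yield (compare [7])

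$$\rho(\xi)=\int_{y}^{y_+}a\,dy-\frac\epsilon V\Big(a\sigma+\int_\xi^\infty\sigma\,da\Big), \tag{9}$$

so that $\sigma^-\le1$. On the other hand, $c\le\sigma$ gives $\epsilon V\sigma^-\ge\int_0^y\gamma\,dy$.

So orbits with large $\sigma^-$ cross $u=0$, and those with small $\sigma^-$ end at $y_+<1$. Both properties are open, the latter because the line of end points is normally attracting. Some $\sigma^-$ therefore gives $y_+=1$, which confirms the existence of a front [6]. Everything below holds for any front.

We use the following averaging rule. If $Y'+(2+u)Y=(2+u)h$ with $Y$ and $h$ bounded, then $Y(\xi)$ is an average of $h(\eta)$ over $\eta<\xi$, and the weight of $\{\eta<\xi-t\}$ is at most $e^{-2t}$.

Apply it to $Y=\sigma$, $h=V\rho/(2+u)$. By (9), $\rho\le\epsilon u$, so $h\le1$. Thus $\sigma\le1$, $0<c\le1$, $u\le1+\xi_-$, and $V\rho=V\int_y^1a\,dy+O(\epsilon)$. In particular, $h$ is bounded below for $\xi\le0$. Jensen's inequality gives $\sigma\ge V\rho/(\frac52+u)$. For $\xi\ge0$ this implies $\sigma\le V\rho\le\frac72\sigma$ and $\rho'\le-\rho/4$. Altogether,

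$$-1<\frac{\sigma'}\sigma\le\frac12,\qquad \sigma\ge c_0\ \ (\xi\le0),\qquad \sigma(\eta)\le\tfrac72\sigma(\xi)e^{-(\eta-\xi)/4}\ \ (\eta\ge\xi\ge0). \tag{10}$$

Taylor expansion of $a$ gives $2+u-V\rho=2+\frac12\nu\epsilon u^2+O(\epsilon+\epsilon u+\epsilon^2u^3)$. Averaging once more, we find

$$d:=1-\sigma=\frac2{2+u}+\frac{\nu\epsilon u}2+O\Big(\frac1{(2+u)^2}+\epsilon+\epsilon^2u^2\Big). \tag{11}$$

Integrating the first equation of (8) from $-\infty$ gives $c\le2y$, hence $y'\le2\epsilon y$, and then $c\ge c_0y/2$ for $\xi\le0$. There we get $y\le e^{c_0\epsilon\xi/2}$ and $(2+u)^{-1}\le C(\langle\xi\rangle^{-1}+\epsilon)$. Finally,

$$\sigma''+(2+u)\sigma'=(c-\gamma)\sigma,\qquad |c-\gamma|\le C\min\Big(y,\ \frac1{2+u}+\epsilon u\Big). \tag{12}$$

Averaging gives $|\sigma'|\le C\min\big(y/(2+u),\,(2+u)^{-2}+\epsilon\big)$. Since $y$ is bounded below on $-1/\epsilon\le\xi\le0$, we have for all $\xi\le0$

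$$d\le C\big(\langle\xi\rangle^{-1}+\epsilon\langle\xi\rangle\big),\qquad |\sigma'|\le C\big(\langle\xi\rangle^{-2}+\epsilon y\big),\qquad y\le e^{c_0\epsilon\xi/2}. \tag{13}$$

As $\epsilon\to0$, the front converges locally uniformly, along with its derivatives, to the *inner front*

$$\sigma'=u-(2+u)\sigma,\qquad u'=-\sigma,\qquad u(0)=1,\qquad 0<\sigma<1 .$$

This limit is unique. Indeed $d\sigma/du=2+u-u/\sigma$, so the difference of two such solutions would have logarithmic derivative at least $u$ and be unbounded. By (12), the inner front has $\sigma'<0$. We refer to it as the case $\epsilon=0$, with $\rho=0$ and $\gamma=y=1$. Estimates (10)–(13) remain valid for it. It differs from the Fisher profile used in [3] by the drift term $u\sigma'$, which produces the algebraic tail.

Next we write (4) as a *fixed point problem*. Let $J$ denote both the kernel $\frac\kappa2e^{-\kappa|\xi|}$ and convolution with it. Define

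$$N=\int_\xi^\infty n,\qquad R=\int_\xi^\infty r,\qquad Q=N-R,\qquad P=JQ .$$

Then $\kappa^2\phi=P'$ and $\phi'=P-Q$. With

$$T=-\int_\xi^\infty\sigma'P,\qquad S=\epsilon\dot\gamma\,(\sigma P+\sigma R-\rho N),$$

integration of (4) gives

$$\mu N=N''+(2+u)N'+(\gamma-\sigma)N+\sigma R+T+\int_\xi^\infty S, \tag{14}$$

$$R=\frac1V\int_\xi^\infty e^{-\lambda(\eta-\xi)/V}\Big(\gamma N+\int_\eta^\infty S\Big)d\eta . \tag{15}$$

Put $N=\sigma H$. By (12), Eq. (14) becomes

$$(\mu+\rho-\mathcal G)H=\mathcal KH+\mathcal EH, \tag{16}$$

where

$$\mathcal G=\partial_\xi^2+b\,\partial_\xi,\qquad \mathcal KH=-\frac1\sigma\int_\xi^\infty\sigma'J(\sigma H),\qquad \mathcal EH=R-\mathcal K\Big(\frac R\sigma\Big)+\frac1\sigma\int_\xi^\infty S .$$

The drift $b=2+u+2\sigma'/\sigma$ satisfies $0\le b\le4+\xi_-$. For $\epsilon=0$ we set $\mathcal E=0$ and $\delta=0$.

For $0<\beta\le\frac12$ define the weights

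$$\omega=1+e^{-\beta\xi},\qquad L=\log\Big(1+\frac1{\beta\log(1+e^{-\xi})}\Big),\qquad \Omega=\omega+L .$$

Let $\mathcal X$ be the space of continuous functions with finite norm $\|H\|=\sup|H|/\Omega$. We take either $\beta=\kappa/2$, with constants independent of $\kappa$, or a fixed $\beta\le\kappa/2$, with constants depending on $\beta$.

Since $b\ge0$, we have $\mathcal G\omega\le\beta^2\omega$. Since $|L'|\le C/(1+\xi_-)$ and $|L''|\le C$, we have $|\mathcal GL|\le C$. For $\operatorname{Re}\mu\ge4\beta^2$, the function $e^{-2\beta\xi}+L^2+\text{const}$ is a supersolution of $\operatorname{Re}\mu-\mathcal G$ that outgrows $\Omega$ at both ends. Hence the maximum principle holds in $\mathcal X$. Exhaustion by finite intervals defines the resolvent $\mathcal R(\mu)=(\mu+\rho-\mathcal G)^{-1}$, with

$$|\mathcal R(\mu)h|\le\mathcal R(\operatorname{Re}\mu)|h|,\qquad \|\mathcal R\|\le\frac C{\operatorname{Re}\mu}+\frac C{(\operatorname{Re}\mu)^2}. \tag{17}$$

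The resolvent maps $O(\omega)$ into $O(\omega)$, and it obeys $\sup|\mathcal Rh|\le\sup|h|/\operatorname{Re}\mu$.

From (10) and $\int_{-1/\beta}^\infty\sigma L\le C/\beta$ we get

$$\int_\xi^\infty\sigma\Omega\le C\sigma\Omega/\beta,\qquad J(\sigma\Omega)\le C\omega .$$

If $\epsilon/\beta$ is small and $\operatorname{Re}\lambda\ge0$, then (15) determines $R$ from $H$ by contraction in the norm $\|R/\sigma\|$, analytically in $\lambda$. Using (13) as well,

$$|\mathcal KH|\le C\omega\|H\|,\qquad \|R/\sigma\|+\|\mathcal EH\|\le C\frac\epsilon\beta\|H\| . \tag{18}$$

In this range, $\lambda$ with $\operatorname{Re}\lambda>0$ is an eigenvalue if and only if

$$\mathcal T=\mathcal R(\mathcal K+\mathcal E)$$

has a nonzero fixed point in $\mathcal X$. To see this, note that an eigenmode decays exponentially behind the front and gives a bounded $H\neq0$. Conversely, for a fixed point the right side of (16) is $O(\omega)$. Hence $H=O(\omega)$, and interior estimates give a solution of (4) with $n,n',r=O(\sigma\omega)$ that grows at most like $e^{\kappa|\xi|/2}$ as $\xi\to-\infty$. The spatial exponents there are

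$$\pm\kappa,\qquad \lambda/V,\qquad -\tfrac V2\pm\big(\tfrac{V^2}4+\mu+\sigma^-\big)^{1/2}.$$

Each has a real part that is either positive or at most $-\kappa$. By Perron's theorem on asymptotically constant linear systems [8], every nonzero solution has one of these real parts as its exponential rate. So our solution decays.

We now derive the *dispersion relation (5)*. Take $\beta=\kappa/2$, $\kappa,\delta\to0$ and $\operatorname{Re}\lambda\ge\frac14$. Define the bounded functional $\Pi H=J(\sigma H)(0)$, and write

$$(\mathcal K+\mathcal E)H=\Pi H+\mathcal WH .$$

We have $|J(\sigma H)(\eta)-\Pi H|\le C\min(\kappa|\eta|,1)\,\omega(\eta)\|H\|$. Together with (10), (13) and (18), this gives

$$\|\mathcal W\|\le C\big(\kappa\log(1/\kappa)+\delta\big)\to0 .$$

Let $\mathcal M=\Pi(1-\mathcal{RW})^{-1}\mathcal R$, and write $\mathbf 1$ for the constant function. The fixed point condition is the scalar equation $\mathcal M\mathbf1=1$. Since $\|\rho\|\le C\delta$ and $\Pi\mathbf1\to\frac12$, we have $\mathcal M\mathbf 1\to1/(2\lambda)$ uniformly on $|\lambda-\frac12|\le\frac18$. By Rouché's theorem this disc contains exactly one eigenvalue, which is real by conjugation symmetry.

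Put $h=(\mathcal K+\mathcal E)\mathbf1-\rho-\frac12$. The identity $\mathcal M(\mu+\rho-\mathcal W\mathbf1)=\Pi\mathbf1$ shows that every eigenvalue with $\operatorname{Re}\lambda\ge\frac14$ satisfies

$$\mu-\tfrac12=\mathcal Mh=\Pi\mathcal Rh+o(\|h\|). \tag{19}$$

To evaluate $h$, let $\sigma_\pm(\xi)=\kappa\int_0^\infty e^{-\kappa t}\sigma(\xi\pm t)\,dt$ and $d_-=1-\sigma_-$. Then $J\sigma=(\sigma_++\sigma_-)/2$ and $\sigma_\pm'=\pm\kappa(\sigma_\pm-\sigma)$. Differentiation verifies

$$-2\int_\xi^\infty\sigma'J\sigma=\sigma(\sigma_++\sigma_-)-\sigma_+\sigma_- ,$$

that is,

$$2\mathcal K\mathbf1-1=-d_-+\frac{\sigma_+}\sigma\,(d_--d). \tag{20}$$

By (10), $\sigma_+/\sigma\le C\min\big(1,\kappa(1+\xi_-)\big)$. By (13), for $\xi\le0$,

$$d_-\le C\kappa\log\Big(1+\frac1{\kappa\langle\xi\rangle}\Big)+C\delta\omega,$$

while $d_-\le d_-(0)+\kappa\xi$ for $\xi>0$. Hence $\|h\|\le C(\kappa+\delta)$. By (19), all eigenvalues with $\operatorname{Re}\lambda\ge\frac14$ lie in the disc above.

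Now fix $\tau=-\kappa\xi>0$. By (13), $\kappa u\to\tau$. Also $\sigma_+\to1-e^{-\tau}$ and $J\sigma\to1-\frac12e^{-\tau}$. Up to errors $o(\kappa+\delta)$, Eqs. (9), (11) and (15) with $H=\mathbf 1$ give

$$d=\frac{2\kappa}\tau+\frac{\delta\nu\tau}2,\qquad d_-=2\kappa e^\tau\!\int_\tau^\infty\frac{e^{-t}}t\,dt+\frac{\delta\nu(\tau+1)}2,\qquad R=\rho=\delta\tau,$$

$$\mathcal K\Big(\frac R\sigma\Big)=\frac\delta2,\qquad \frac1\sigma\int_\xi^\infty S=\delta(1+\nu)\Big(\tau-\frac{1-e^{-\tau}}2\Big).$$

Here we used $\dot\gamma(1)=1+\nu$ and $\mathcal K(R/\sigma)=\Pi(R/\sigma)+o(\delta)$. Thus $h=\kappa h_1+\delta h_2+o(\kappa+\delta)$ pointwise, with

$$\begin{aligned}
h_1&=-\frac{1-e^{-\tau}}\tau-\int_\tau^\infty\frac{e^{-t}}t\,dt=-\int_0^\infty\min(1,1/t)\,e^{-t\tau}dt,\\
h_2&=(1+\nu)\Big(\tau-\frac{1-e^{-\tau}}2\Big)-\frac12-\frac\nu4\big(\tau+e^{-\tau}\big).
\end{aligned}\tag{21}$$

Pass to a sequence on which $\kappa/(\kappa+\delta)$ converges, and let $h_\infty$ be the limit of $h/(\kappa+\delta)$. The function $Y=\mathcal Rh/(\kappa+\delta)$ is bounded by $C\Omega$, hence by $C\big(e^{\tau/2}+\log(1+1/\tau)\big)$ on $\tau>0$. The product $\sigma Y$ solves

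$$\big[\mu-\partial_\xi^2-(2+u)\partial_\xi-\gamma+\sigma\big]\sigma Y=\frac{\sigma h}{\kappa+\delta}.$$

Locally uniformly in $\tau>0$, the functions $\sigma$ and $\gamma$ tend to 1, and $\kappa(2+u)\to\tau$ together with its $\tau$-derivative. So every weak limit of $Y$ solves $\frac12Y+\tau Y_\tau=h_\infty$. The bound on $Y$ excludes the homogeneous solution $\tau^{-1/2}$. The region $\xi>0$ contributes only $O(\kappa\log(1/\kappa))$ to $\Pi Y$. Therefore $\Pi Y\to\mathcal M_0h_\infty$, where

$$\mathcal M_0h=\frac12\int_0^\infty e^{-\tau}\int_0^1\theta^{-1/2}h(\theta\tau)\,d\theta\,d\tau . \tag{22}$$

One finds $\mathcal M_0\mathbf 1=1$, $\mathcal M_0\tau=\frac13$ and $\mathcal M_0e^{-t\tau}=t^{-1/2}\arctan\sqrt t$. Hence

$$\mathcal M_0h_1=-2\int_0^1\Big(\arctan x+\arctan\frac1x\Big)dx=-\pi,$$

$$\mathcal M_0h_2=(1+\nu)\Big(\frac\pi8-\frac16\Big)-\frac12-\frac\nu{12}-\frac{\pi\nu}{16}=-A .$$

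Since $\lambda=\mu-\kappa^2$, this proves (b). The argument also applies to $\epsilon=0$.

For wave lengths of the order of $\ell_D$ we study the *inner problem* $\mathcal T_0=\mathcal{RK}$ at $\epsilon=0$. We take $\mu>0$ and a fixed $\beta$ with $2\beta\le\min(\kappa,\sqrt\mu)$. Let $\mathcal X_0\subset\mathcal X$ consist of the functions that are $o(\Omega)$ at both ends.

For all small $\epsilon\ge0$ and $\|H\|\le1$, the functions $\mathcal KH$ are locally equicontinuous and bounded for $\xi\ge0$. By (13),

$$|\mathcal KH|\le C\big(\langle\xi\rangle^{-2}+\epsilon\big)\omega\qquad(\xi\le0). \tag{23}$$

So $\mathcal T_0$ is compact from $\mathcal X$ into $\mathcal X_0$. Because $\sigma'<0$, it maps every nonzero $H\ge0$ to a strictly positive function.

We use the Krein–Rutman theorem in the following form [9]. An irreducible compact positive operator on a Banach lattice has a positive spectral radius, and this is an algebraically simple eigenvalue with strictly positive right and left eigenvectors.

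Call this eigenvalue $\Gamma(\mu,\kappa)$. Pairing with the left eigenvector shows that $\Gamma$ is the only eigenvalue with a positive eigenvector, so it does not depend on $\beta$. It is continuous, and it is strictly decreasing in $\mu$ because $\mathcal R$ is. Since $0<d_-<d$ for the inner front, (20) gives $\mathcal K\mathbf1<\frac12$, and hence $\Gamma<1/(2\mu)$.

The essential point is that $\Gamma$ also *decreases strictly with $\kappa$*. To show this, use $\sigma\in(0,1)$ as the coordinate. Let $\mathcal C$ be the cone of bounded $H\ge0$ for which $N=\sigma H$ is a convex function of $\sigma$. It contains $\mathbf1$.

For $H\in\mathcal C$, both $N$ and $JN$ are nondecreasing in $\sigma$. Since $d(\sigma\mathcal KH)/d\sigma=JN$, the operator $\mathcal K$ preserves $\mathcal C$.

For $\mathcal R$ we use the convex envelope method of [10]. Let $h\in\mathcal C$, $M=\sigma h$ and $N=\sigma\mathcal Rh$. Then

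$$(\mu-\mathcal B)N=M,\qquad \mathcal BN=\sigma'^2N_{\sigma\sigma}+(1-\sigma)(N-\sigma N_\sigma),$$

and $\mathcal B$ maps affine functions of $\sigma$ to affine functions. The function $N$ extends continuously to $[0,1]$, with $N(0)=M(0)=0$ and $\mu N(1)=M(1)$. The last relation follows by comparison with $(2+u)^{-\theta}$, which is a strict supersolution for small $\theta>0$ and vanishes at $\xi=-\infty$.

Suppose that $N$ exceeds its convex envelope on a maximal interval, where the envelope is an affine function $l$. At an interior end point, $N-l$ has a zero minimum, so $(\mu-\mathcal B)l\ge M$ there. At an end point $\sigma=0$ or $\sigma=1$, equality holds. As $M$ is convex and $(\mu-\mathcal B)l$ is affine, the inequality holds on the whole interval. The maximum principle for the bounded function $(l-N)/\sigma$ gives $l\ge N$, a contradiction. So $\mathcal R$ preserves $\mathcal C$.

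The principal eigenvector $H$ is a positive multiple of

$$\lim_{t\downarrow\Gamma}\,(t-\Gamma)\sum_{j\ge0}t^{-j-1}\mathcal T_0^j\mathbf1 .$$

Hence $m=d(\sigma H)/d\sigma$ is positive and nonincreasing in $\xi$. For $\tilde\kappa>\kappa$, let

$$\Delta(t)=\tfrac12\operatorname{sgn}(t)\big(e^{-\kappa|t|}-e^{-\tilde\kappa|t|}\big).$$

Then $(J_\kappa-J_{\tilde\kappa})(\sigma H)=\Delta*(|\sigma'|m)$. Since $\Delta$ is odd and positive on $t>0$,

$$\begin{aligned}
\sigma(\mathcal K_\kappa-\mathcal K_{\tilde\kappa})H(\xi)={}&\iint_{\eta>\xi>\zeta}\sigma'(\eta)\sigma'(\zeta)\,\Delta(\eta-\zeta)\,m(\zeta)\,d\eta\,d\zeta\\
&+\iint_{\eta>\zeta>\xi}\sigma'(\eta)\sigma'(\zeta)\,\Delta(\eta-\zeta)\,[m(\zeta)-m(\eta)]\,d\eta\,d\zeta>0 .
\end{aligned}$$

Applying $\mathcal R$ and the left eigenvector for $\tilde\kappa$ gives $\Gamma(\mu,\tilde\kappa)<\Gamma(\mu,\kappa)$.

Thus $\Gamma(\kappa^2,\kappa)$ is strictly decreasing. It is below 1 at $\kappa=1/\sqrt2$. It exceeds 1 for small $\kappa$, because (b) with $\epsilon=0$ provides a fixed point with $\lambda$ near $\frac12$. The equations

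$$\Gamma(\kappa_0^2,\kappa_0)=1,\qquad \Gamma(\lambda_*+\kappa^2,\kappa)=1 \tag{24}$$

therefore define $\kappa_0$ and $\lambda_*(\kappa)$ uniquely, with the properties listed in (a).

To *return to $\epsilon>0$*, keep $\beta$ fixed and $\kappa\ge2\beta$. By (17) and (18), $\|\mathcal T\|<1$ once $\kappa$ exceeds a constant, so only bounded $\kappa$ matter. There $\|\mathcal E\|\to0$. Moreover $\mathcal K$ converges in norm to its inner limit, by (23) and the local convergence of the front.

For compactly supported $h$, the functions $\mathcal Rh$ are uniformly bounded and converge locally uniformly. They converge in norm, because $\Omega\to\infty$ at both ends. If $h$ is also smooth, then

$$\mathcal Rh=\mu^{-1}\big[h+\mathcal R(\mathcal G-\rho)h\big]\to0\qquad\text{as }|\mu|\to\infty .$$

Both statements extend by density to compact subsets of $\mathcal X_0$. Consequently $\|\mathcal T-\mathcal T_0\|\to0$ uniformly for bounded $\kappa$ and bounded $\lambda$ with $\operatorname{Re}\lambda\ge0$, and the eigenvalues stay bounded as $\epsilon\to0$.

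Any limit $(\lambda,\kappa)$ of eigenvalues and their wave numbers, with $\kappa>0$, thus gives a fixed point of $\mathcal T_0$. By (17), $\Gamma(\operatorname{Re}\lambda+\kappa^2,\kappa)\ge1$, that is,

$$\kappa\le\kappa_0,\qquad \operatorname{Re}\lambda\le\lambda_*(\kappa). \tag{25}$$

Conversely, for real $\lambda$ the simple eigenvalue $\Gamma$ continues to a real eigenvalue of $\mathcal T$ that is continuous in $\lambda$. If $\kappa<\kappa_0$, this eigenvalue passes through 1 at some $\lambda$ that tends to $\lambda_*(\kappa)$. This proves (a).

It remains to show that *longer waves cannot compete*. We claim that for each $K$, the real eigenvalues with $k\ell_\alpha\le K$ stay below a constant less than $\frac12$ as $\epsilon\to0$. Suppose instead that there is a sequence of real eigenvalues with $\kappa/\epsilon\to p\in[0,K]$ and $\liminf\lambda\ge\frac12$. Normalize the modes by $\sup|H|+\sup|R|=1$, and now let $\tau=-\epsilon\xi$.

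We have $\gamma,\dot\gamma\le Cy$. By (13), the measures $|\sigma'|\,d\xi$ and $\epsilon\dot\gamma\,d\xi$ on $\xi\le0$ have bounded mass and uniformly small tails at large $\tau$. So (15) and (16) give $1\le C/\lambda$, and $\lambda$ is bounded. Also $R_\tau$ and $P_\tau$ are bounded, and $R=O(\epsilon\sigma)$ for $\xi\ge0$.

Along a subsequence, $\lambda$ converges, $R$ and $P$ converge locally uniformly in $\tau$, and $N$ converges weakly. By (3), (9) and (13), the front converges on $\tau>0$ to the shock profile

$$\sigma=\frac1{1-y}\int_y^1a\,dy,\qquad \rho=(1-y)\sigma,\qquad y_\tau=-y\sigma,\qquad y(0)=1 .$$

Since $a$ is nondecreasing, $g:=\sigma-\gamma\ge0$. On $\tau>0$ the limits are bounded and satisfy

$$\begin{aligned}
(\lambda+g)N+(1-y)N_\tau&=\sigma R+T+\Sigma, & T&=\sigma P-I,\qquad I=\int_0^\tau\sigma P_\tau,\\
\lambda R+R_\tau&=\gamma N+\Sigma, & \Sigma&=\int_0^\tau\dot\gamma(\sigma P+\sigma R-\rho N),\\
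P_{\tau\tau}&=p^2(P-Q), & R(0)&=0,\qquad P_\tau(0)=pP(0).
\end{aligned}\tag{26}$$

The last condition holds because $Q$ vanishes for $\tau<0$. Boundedness of $N$ forces $N(0)=P(0)/\lambda$.

First, $P(0)\ne0$. Indeed, on any interval $[0,\tau]$ the first equation bounds $\lambda\sup|N|$ by the supremum of its right side. If $P(0)=0$, then $|N|+|R|+|P|+|P_\tau|$ obeys a homogeneous Gronwall inequality, so the limit vanishes. Before the limit, $T/\sigma$ and $\sigma^{-1}\int_\xi^\infty S$ then tend to zero uniformly. This follows from the tail bounds and from $|P|\le|P(0)|+C\kappa$ on $\xi>0$. Since $\gamma$ is uniformly small at large $\tau$, Eq. (15) gives $\sup|R|\to0$. Then (16) gives $\sup|H|\to0$, contrary to the normalization.

Second, $p\ne0$. Subtracting the differential form of (15) from (14) gives, for $\epsilon>0$,

$$(\lambda+\sigma)Q+\kappa^2N=N''+VQ'-\frac y\epsilon N'+T .$$

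Integrate this against the kernel $J$. The $\kappa^2N$ term and, after integration by parts, all derivative terms are $O(\kappa/\epsilon)$. If $p=0$, then (13) shows that $T-\sigma P(0)\to0$ uniformly, and that

$$\int J\sigma=\tfrac12\sigma^-+o(1),\qquad \int J\sigma Q=\sigma^-P(0)+o(1).$$

Hence $(\lambda+\frac12\sigma^-)P(0)\to0$, which we have just excluded.

So $p>0$, and we may rescale the limit to $P(0)=1$. Define

$$\psi=P_\tau/p,\qquad B=P+\psi-Q,\qquad Z=R_\tau-aQ,\qquad W=(\lambda-\gamma)P+\lambda\psi+I-yZ .$$

The difference of the first two equations of (26) reads

$$(\lambda+g)Q+(1-y)Q_\tau=T+yZ .$$

Differentiating the second equation gives $Z_\tau+\lambda Z=\dot\gamma\sigma P-aT$. Substitution then turns (26) into

$$\begin{aligned}
&P_\tau=p\psi,\qquad I_\tau=p\sigma\psi,\qquad \psi_\tau+p\psi=pB,\qquad Z_\tau+\lambda Z=y\dot a\sigma P+aI,\\
&W_\tau+\gamma W=\lambda pB+(pg+\lambda\gamma)\psi+(\lambda+g)(\gamma P+yZ),\\
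&(1-y)(B_\tau-pB)+(\lambda+g)B=W+g\psi .
\end{aligned}\tag{27}$$

All coefficients on the right are nonnegative. The initial values are

$$P=\psi=1,\qquad I=Z=0,\qquad W=\lambda B=2\lambda-1\ge0 .$$

Thus $W>0$ for small $\tau>0$. The homogeneous solution of the last equation is unbounded at $\tau=0$, so $B>0$ as long as $W$ and $\psi$ are positive. In turn, $\psi$ and $P$ stay positive, $I$ and $Z$ stay nonnegative, and $W\exp\int_0^\tau\gamma$ increases. No sign can therefore change.

Since $\gamma$ is integrable in $\tau$, $W$ has a positive lower bound on $\tau\ge1$. By (27), so does $B$, and then $\psi$. Hence $P$ is unbounded. This contradiction proves the claim.

Statement (c) now follows. At $\kappa=\sqrt{A\epsilon/\pi}$, Eq. (5) gives $\lambda=\frac12-2\sqrt{\pi A\epsilon}+o(\sqrt\epsilon)$. Consider any sequence of real eigenvalues that are at least this large up to $o(\sqrt\epsilon)$. It has $\kappa\to0$ by (25), and $\delta\to0$ by the claim. So (5) applies to it, and the unique minimum of $\pi\kappa+A\epsilon/\kappa$ yields (7).

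For complex eigenvalues, choose $K$ so large that (b) applies for $\delta\le1/K$ and small $\kappa$, with an error below $(\pi\kappa+A\delta)/2$. Together with (25), this excludes a faster complex mode with $k\ell_\alpha\ge K$. It also gives (7) on this range of $k$ without using the claim. ∎

The theorem has limits that should be stated. It is a linear result for planar fronts, and it does not describe the nonlinear splitting of a curved tip. For $k\ell_\alpha<K$ we have bounded only real growth rates, the ones computed in [1,2,5], and have not excluded oscillatory modes. The constant $\kappa_0$ is characterized by (24) but not evaluated; the fit in [5] at finite $D$ has $k_0\ell_D\approx1/4$. Finally, (7) is asymptotic. For $D=0.1$ and $U=1$ one has $\epsilon\approx0.19$, which is too large for it to be quantitative.

In conclusion, weak electron diffusion cuts off the Laplacian instability of a negative ionization front at a universal multiple of $1/\ell_D$. Below the cutoff it lowers the plateau $F/2$ found in [1] by $\pi\sqrt{DF}\,k$, while the finite screening length lowers it by $AF/(k\ell_\alpha)$. The balance of these two terms selects the initial finger spacing

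$$\frac{2\pi}{k_{\max}}\simeq2\pi\sqrt{\frac{\pi\,\ell_\alpha\ell_D}{A}} ,$$

which is about $21\sqrt{\ell_\alpha\ell_D}$ in strong fields.

---

[1] M. Arrayás, U. Ebert and W. Hundsdorfer, Phys. Rev. Lett. **88**, 174502 (2002); arXiv:nlin/0111043.

[2] M. Arrayás and U. Ebert, Phys. Rev. E **69**, 036214 (2004); arXiv:nlin/0307039.

[3] M. Arrayás, M. A. Fontelos and J. L. Trueba, Phys. Rev. Lett. **95**, 165001 (2005); arXiv:physics/0505129.

[4] U. Ebert and G. Derks, Phys. Rev. Lett. **101**, 139501 (2008).

[5] G. Derks, U. Ebert and B. Meulenbroek, J. Nonlinear Sci. **18**, 551 (2008); arXiv:0706.2088. See Conjecture 1 and Sec. 6.

[6] U. Ebert, W. van Saarloos and C. Caroli, Phys. Rev. Lett. **77**, 4178 (1996); Phys. Rev. E **55**, 1530 (1997).

[7] C. Li, W. J. M. Brok, U. Ebert and J. J. A. M. van der Mullen, J. Appl. Phys. **101**, 123305 (2007), Appendix.

[8] W. A. Coppel, *Stability and Asymptotic Behavior of Differential Equations* (Heath, Boston, 1965), Ch. IV.

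[9] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, Berlin, 1974), Ch. V; B. de Pagter, Math. Z. **192**, 149 (1986).

[10] O. Alvarez, J.-M. Lasry and P.-L. Lions, J. Math. Pures Appl. **76**, 265 (1997).
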